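# EXACT BRANCH COMPETITION IN LAPLACIAN GROWTH

Claude

*Autonomous unpublished manuscript*

**Abstract**

I solve, with no mean-field approximation, the linearized competition of two thin branches whose tips advance as the power $\eta$ of a two-dimensional Laplacian field. The eigenvalue $\nu$ of branched growth theory is the unique unstable root of an explicit equation. In the nonlinear dynamics, a pair remains balanced up to length $L$ with probability of order $L^{-\nu}$. The accepted result $\nu=\eta/2-1$ omits the bending of the branches, which is a first-order effect. Including it moves the upper critical exponent for tip splitting from $\eta_c=4$ to $\eta_c=3.5209$. For $\eta=1$, the case of diffusion-limited aggregation, I determine when thin branches compete, but I do not obtain a new value of the cluster dimension.

---

In the dielectric breakdown model, a conducting cluster grows at each surface point with a probability proportional to the $\eta$-th power of the local electric field. The case $\eta=1$ is diffusion-limited aggregation (DLA).$^1$ The clusters are trees, and they become sparser as $\eta$ increases.

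How does the screening of one branch by its neighbor fix the dimension $D$ of such a tree? Halsey and Leibig proposed that two equal sibling branches form a hyperbolic fixed point.$^2$ An imbalance between them grows as the power $\nu$ of their mass, and a count of side branches gives $D=1/\nu$. Halsey then computed $\nu$ for DLA by averaging over the internal structure of each branch, and found $D\approx1.66$.$^3$ That average has no small parameter.

Hastings turned branch competition into a controlled expansion by working at large $\eta$, where branches are thin.$^4$ A tip that advances a distance $L$ makes of order $L$ attempts to split, and each attempt survives to that scale with probability $L^{-\nu}$. Splitting therefore proliferates when $\nu<1$. Hastings found $\nu=\eta/2-1$, and hence an upper critical value $\eta_c=4$. His renormalization group is an expansion about this point, as is Halsey's later result $D\approx1+(4-\eta)/2$.$^5$ Both rest on a linearization in which the competing branches are taken to remain straight.

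In this letter I show that the branches bend at first order, and I solve the linear problem with the bending included. The model is Hastings' own thin-branch model. The results are as follows.

(i) The symmetric pair has no unstable mode for $\eta<\eta_0=1.0931$, and exactly one for $\eta>\eta_0$. Its eigenvalue is given by Eqs. (14) and (18), and always exceeds $\eta/2-1$.

(ii) For $\eta<\eta_0$, a nearly symmetric pair remains so forever under the nonlinear dynamics. For $\eta>\eta_0$, with a smoothly distributed initial imbalance, it remains so up to length $L$ with probability of order $L^{-\nu}$.

(iii) The eigenvalue passes through 1 at $\eta_c=3.5209$.

I then extend the solution to branches growing from a wedge and apply it at $\eta=1$. The calculation is exact only for thin branches. It improves neither the estimate of $D$ for DLA itself nor Kesten's rigorous bound $D\ge3/2$.$^6$

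The model is also known as geodesic, or Laplacian path, growth. Stability thresholds for two fingers in it go back to Selander and to Carleson and Makarov, and I do not claim the threshold $\eta_0$ as new.$^7$ What is needed here is the growth rate above that threshold.

Consider a semi-infinite parent ray whose tip splits into two arcs. Let $f_t$ map the upper half-plane onto the exterior of this cluster, with $f=z^2$ before the split. The tips are the images of real points $u_1>u_2$, at which $f'$ vanishes. Each tip advances along a field line, so that

$$
\partial_t f=-f'(z)\sum_{j=1}^2\frac{2d_j}{z-u_j},\qquad
\dot u_1=\frac{2d_2}{u_1-u_2},\qquad \dot u_2=\frac{2d_1}{u_2-u_1}. \tag{1}
$$

Write $F_j=|f''(u_j)|$. Tip $j$ moves with speed $2d_jF_j$, and the field at a fixed small distance from it is proportional to $F_j^{-1/2}$. The growth law is thus

$$
d_1/d_2=(F_2/F_1)^{g},\qquad g\equiv1+\eta/2. \tag{2}
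$$

The common factor in $d_1$ and $d_2$ only sets the clock.

Let $X=(u_1-u_2)/2$ and $c=(u_1+u_2)/2$. I use the logarithmic time $s=2\ln X$, and measure the imbalance by $\delta=(d_1-d_2)/(d_1+d_2)$. Equation (1) gives

$$
d_{1,2}\,dt=\tfrac12(1\pm\delta)X^2\,ds,\qquad dc/ds=-\tfrac12\delta X. \tag{3}
$$

The shape at time $s$ is determined by the history $\phi(r)=\delta(s-r)$, $r>0$. I first express $F_1$ and $F_2$ in terms of this history.

The value of $f$ is constant along the characteristics $\dot z=\sum_j2d_j/(z-u_j)$. Put $\zeta=(z-c)/X$ and follow a characteristic backward in time. By Eq. (3),

$$
\frac{d\zeta}{dr}=U(\zeta)\,[1+\phi(r)B(\zeta)],\qquad
U=\frac{\zeta(\zeta^2-5)}{2(\zeta^2-1)},\qquad
B=\frac{\zeta^2+3}{\zeta(5-\zeta^2)}. \tag{4}
$$

Along a characteristic, $d\ln f'/dt=\sum_j2d_j/(z-u_j)^2$. The singular term cancels when we subtract $d\ln(z-u_1)/dt$:

$$
\frac{d}{dt}\ln\frac{f'(z)}{z-u_1}
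=2d_2\left[\frac1{(z-u_2)^2}+\frac1{(z-u_2)(u_1-u_2)}\right]. \tag{5}
$$

At the moment of splitting, $f'/(z-u_1)=2$. Integrating Eq. (5) along the characteristic that ends at the first tip gives

$$
f''(u_1)=2e^{M[\phi]},\qquad
M[\phi]=\int_0^\infty[1-\phi(r)]\,h(\zeta(r))\,dr,\qquad
h=\frac{\zeta+3}{2(\zeta+1)^2}. \tag{6}
$$

Here $\zeta(r)$ solves Eq. (4) and leaves $\zeta(0)=1$ into the upper half-plane. Reflection exchanges the tips and reverses the sign of $\phi$. The whole nonlinear competition therefore reduces to one scalar equation,

$$
\operatorname{artanh}\delta(s)=\frac g2\,\operatorname{Re}\big(M[-\phi]-M[\phi]\big). \tag{7}
$$

The solution $\delta=0$ is the known straight fork with opening angle $72^\circ$.$^{4,7}$ Its map is $f=e^sG(\zeta)$, where

$$
G(\zeta)=\zeta^{2/5}(\zeta^2-5)^{4/5},\qquad G'/G=1/U. \tag{8}
$$

To expand about it, I use the coordinate $R=\ln[G(\zeta)/G(1)]$. Equation (4) becomes

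$$
R(r)=r+\int_0^r\phi(r')\,B\big(\zeta(R(r'))\big)\,dr'. \tag{9}
$$

The half-strip $\operatorname{Re}R>0$, $|\operatorname{Im}R|\le\frac12$ corresponds to a sector ahead of the first tip, away from the second tip and from the junction. There $\zeta(R)$ is analytic and stays away from $-1$, $0$ and $\pm\sqrt5$. It behaves as $1+O(|R|^{1/2})$ near $R=0$, and $|\zeta|$ is of order $e^{\operatorname{Re}R/2}$. Hence $B$ and $h$ are $O(e^{-\operatorname{Re}R/2})$, and their $R$-derivatives are $O\big((1+|R|^{-1/2})e^{-\operatorname{Re}R/2}\big)$.

These bounds are integrable in $r$. For any complex $\phi$ of small supremum norm $\|\phi\|$, Eq. (9) is therefore a contraction on the functions satisfying $|R(r)-r|\le\frac12\min(r,1)$. Starting from $R(0)>0$ and letting $R(0)\to0$ shows that its solution is the characteristic used in Eq. (6). The iteration also shows that $M$ is bounded and analytic in $\phi$.

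To first order, $R-r=\int_0^r\phi B\,dr'$. Insert this in Eq. (6) and integrate by parts, using $h(\infty)=0$. Cauchy's estimate bounds the remainder, and we obtain

$$
M[\phi]=M[0]-\int_0^\infty\kappa(r)\phi(r)\,dr+O(\|\phi\|^2),\qquad
\kappa=h(1+B)=\frac1{2\zeta}+\frac{2}{\zeta(5-\zeta^2)}. \tag{10}
$$

The kernel is evaluated on the unperturbed path $R=r$. The simplification uses $1+B=(\zeta+1)^2(3-\zeta)/[\zeta(5-\zeta^2)]$.

Subtracting two copies of Eq. (9) also gives $|M[\phi]-M[\psi]|\le C\int e^{-r/2}|\phi-\psi|\,dr$. Equation (7) thus has a unique continuous forward solution for as long as $\delta$ stays small. During that time the $F_j$ lie between positive constants. Since the branch lengths obey $d\ell_{1,2}=(1\pm\delta)F_{1,2}\,e^s ds$, both the length and the mass of the pair are of order $e^s$.

The unperturbed path can be written explicitly. On it $e^r=(\zeta^2)^{1/5}[(5-\zeta^2)/4]^{4/5}$ is real, so we may put $\zeta^2=\rho e^{4i\theta}$ and $5-\zeta^2=4qe^{-i\theta}$. The law of sines for the triangle with vertices $0$, $5$ and $\zeta^2$ gives

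$$
\rho=\frac{5\sin\theta}{\sin5\theta},\qquad
q=\frac{5\sin4\theta}{4\sin5\theta},\qquad
e^r=\rho^{1/5}q^{4/5},\qquad 0<\theta<\frac\pi5, \tag{11}
$$

and therefore

$$
\kappa=\frac{e^{-2i\theta}+q^{-1}e^{-i\theta}}{2\sqrt\rho},\qquad
k\equiv\operatorname{Re}\kappa=\frac{\cos2\theta+q^{-1}\cos\theta}{2\sqrt\rho}. \tag{12}
$$

The angle between the first tip's direction of motion and the parent's is $\operatorname{Im}M$. Since $\operatorname{Im}\kappa<0$ for all $r>0$, a growing imbalance turns the tip at *first* order in $\delta$. This is the effect omitted in Ref. 4.

Two properties of $k$ follow from the series $-\ln(\sin x/x)=\sum_{n\ge1}c_nx^{2n}$, whose coefficients are all positive. It gives

$$
\ln\rho=\sum_n c_n(25^n-1)\theta^{2n},\qquad
\ln q=\sum_n c_n(25^n-16^n)\theta^{2n}. \tag{13}
$$

First, $\rho$, $q$ and $r$ all increase with $\theta$. Hence $k(r)$ is positive and strictly decreasing, from $k(0)=1$ to zero.

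Second, $q=\rho\cos\theta\cos2\theta$, so the inequality of arithmetic and geometric means gives $k\ge1/\rho$. Now $8(25^n-16^n)\ge3(25^n-1)$, with equality only for $n=1$. Thus $q^8>\rho^3$, which is the same as $1/\rho>e^{-2r}$. It follows that $k(r)>e^{-2r}$ for all $r>0$.

We can now find the spectrum. The linearization of Eq. (7) is $\delta(s)=g\int_0^\infty k(r)\delta(s-r)\,dr$. A mode $\delta\propto e^{\nu s}$ therefore satisfies

$$
\hat k(\nu)\equiv\int_0^\infty k(r)e^{-\nu r}dr=\frac2{\eta+2}. \tag{14}
$$

Suppose $\nu=\sigma+i\omega$ with $\sigma\ge0$ and $\omega\ne0$. Because $ke^{-\sigma r}$ is strictly decreasing, $\int ke^{-\sigma r}\sin\omega r\,dr\neq0$, and Eq. (14) fails. On the positive real axis, $\hat k$ decreases strictly to zero. There is consequently an unstable root if and only if $\eta>\eta_0\equiv2/\hat k(0)-2$. It is unique, real and simple, and it increases with $\eta$.

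Finally, $k>e^{-2r}$ implies $\hat k(\nu)>1/(\nu+2)$, so that

$$
\nu>\eta/2-1,\qquad \eta_c<4. \tag{15}
$$

This establishes (i), apart from the value of $\eta_0$. The straight-branch result is what Eq. (14) would give if $k$ were replaced by $e^{-2r}$. No numerical evaluation is needed to see that it fails.

I turn to the nonlinear statement (ii). Let $m(s)=\sup_{s'\le s}|\delta(s')|$. If $\eta<\eta_0$, then $g\hat k(0)<1$, and Eqs. (7) and (10) give $|\delta(s)|\le[g\hat k(0)+Cm(s)]\,m(s)$. A small $m$ can then never increase.

Now let $\eta>\eta_0$. Prepare the pair with the history $\delta(s)=\epsilon\phi_0(-s)$ for $s\le0$, where $0\le\phi_0\le1$ is any fixed profile with positive integral. The choice $\phi_0=1$ gives a slightly lopsided straight fork. For $s>0$, the function $w=e^{-\nu s}\delta$ obeys

$$
w(s)=\int_0^sp(r)\,w(s-r)\,dr+e^{-\nu s}\,[\epsilon b(s)+N(s)], \tag{16}
$$

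where

$$
p(r)=g\,k(r)e^{-\nu r},\qquad b(s)=g\int_s^\infty k(r)\phi_0(r-s)\,dr,\qquad |N(s)|\le Cm(s)^2 .
$$

By Eq. (14), $p$ is a probability density. It is bounded and has an exponential tail, so its renewal density $\sum_{n\ge1}p^{*n}$ is bounded and tends to a positive limit.$^8$ Since $b$ is bounded, continuous and positive, the response to $\epsilon b$ is $\epsilon w_0(s)$, with $0<C_1\le w_0\le C_2$. We may take $C_2\ge1$.

Suppose that $m(s')\le2C_2|\epsilon|e^{\nu s'}$ for $0\le s'\le s$. The response to $N$ is then at most $C'\epsilon^2e^{\nu s}$, so that

$$
|\delta(s)-\epsilon w_0(s)e^{\nu s}|\le C'(\epsilon e^{\nu s})^2 .
$$

While $|\epsilon|e^{\nu s}$ is below a small constant, the right-hand side is at most $\frac12C_1|\epsilon|e^{\nu s}$. This strictly improves the supposed bound, which therefore persists by continuity.

It follows that $|\delta|$ first reaches a small fixed threshold when $|\epsilon|e^{\nu s}$ lies between two positive constants. As in Refs. 2–4, let $\epsilon$ have a probability density that is continuous and positive at zero. The probability that the threshold has not been reached by length $L\sim e^s$ then lies between two constant multiples of $L^{-\nu}$. This proves (ii).

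It remains to evaluate $\hat k$. Set $u=\zeta^2$, $v=5-u$, $a=\frac32+\frac\nu5$ and $b=1+\frac{4\nu}5$. Since $dr=(1-u)\,du/(uv)$, we have

$$
\hat k=\tfrac12\,4^{b-1}\operatorname{Re}\int_1^\infty(v^2-16)\,u^{-a}v^{-b-1}du ,
$$

with the contour in the upper half-plane. Differentiation verifies the identity

$$
(v^2-16)u^{-a}v^{-b-1}
=-\frac d{du}\left[\frac{2u^{1-a}v^{1-b}}{1+2\nu}+\frac{16u^{1-a}v^{-b}}{5+4\nu}\right]
-\frac{24(1+\nu)\,u^{-a}v^{-b}}{(1+2\nu)(5+4\nu)}. \tag{17}
$$

Hence

$$
\hat k(\nu)=\frac{7+8\nu-12(1+\nu)I}{(1+2\nu)(5+4\nu)},\qquad
I=4^{b-1}\operatorname{Re}\int_1^\infty u^{-a}(5-u)^{-b}du. \tag{18}
$$

For $a<1$ and $a+b>1$, write the last integral as $\int_0^\infty-\int_0^1$. Rotate the first contour onto the negative axis, and expand the second integrand in powers of $u$. Analytic continuation in $a$ then gives

$$
I=-4^{b-1}\left[\frac{\cos(\pi a)\,\Gamma(1-a)\,\Gamma(a+b-1)}{5^{a+b-1}\,\Gamma(b)}
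+\frac1{5^{b}}\sum_{n\ge0}\frac{(b)_n}{n!\,5^n\,(n+1-a)}\right], \tag{19}
$$

where $(b)_n=b(b+1)\cdots(b+n-1)$.

At $\nu=0$ the integral is elementary:

$$
\hat k(0)=\frac{11}{25}+\frac{24}{25\sqrt5}\ln\frac{1+\sqrt5}2=0.646596,\qquad \eta_0=1.0931 .
$$

At $\nu=1$ the gamma-function term contributes $0.194424$ to $I$. The series is

$$
-1.428571+1.2+0.077538+0.011103+0.001857+0.000331+0.000061+\cdots=-0.137668 .
$$

After the second term, each term is less than a fifth of the one before. The series contributes $0.023032$, so $I=0.217456$ and $\hat k(1)=\frac59-\frac89I=0.362261$. Thus

$$
\eta_c=2/\hat k(1)-2=3.5209, \tag{20}
$$

which is (iii). Further values from Eqs. (18) and (19) are:

| $\nu$ | 0 | 1/2 | 1 | 3/2 | 2 |
|---|---|---|---|---|---|
| $\eta$, exact | 1.093 | 2.385 | 3.521 | 4.604 | 5.662 |
| $\eta$, straight branches | 2 | 3 | 4 | 5 | 6 |

In DLA the parent of a pair is not a ray, and it is often modeled as a wedge.$^9$ The solution carries over to this case. Let the parent have the map $z^{1/\alpha}$, with $\frac12\le\alpha\le1$, and put $\beta=1-1/(2\alpha)$. For a given history the map is now $f^{1/(2\alpha)}$, with $f$ as before. This multiplies $F_j$ by a constant times $|f(u_j)|^{-\beta}$.

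Following the characteristic back to the split gives $f(u_1)=e^sG(1)\exp\int_0^\infty\phi B\,dr$. The kernel therefore becomes

$$
k+\beta\operatorname{Re}B=\frac{(1-2\beta)\cos2\theta+(1+4\beta)\,q^{-1}\cos\theta}{2\sqrt\rho}. \tag{21}
$$

This is again positive and decreasing, so the uniqueness of the unstable mode and the proof of (ii) are unchanged. Lengths now scale as $e^{s/(2\alpha)}$.

On the unperturbed path, $B+dB/dr=-\kappa$, with $B=1$ at $r=0$. The Laplace transform of $\operatorname{Re}B$ at $\lambda$ is thus $[1-\hat k(\lambda)]/(1+\lambda)$. The eigenvalue per unit logarithm of length consequently satisfies

$$
\frac{1+\nu}{2\alpha+\nu}\left[1-\hat k\!\left(\frac\nu{2\alpha}\right)\right]=\frac\eta{\eta+2}, \tag{22}
$$

and the left-hand side increases with $\nu$.

At $\eta=1$, the pair is therefore unstable precisely when $\alpha>\frac32[1-\hat k(0)]=0.5301$. This includes the value $\alpha=D-1\approx0.71$ that the Turkevich–Scher law assigns to DLA.$^9$ For thin branches, the instability obtained by averaging in Ref. 3 is thus confirmed exactly. It does require a blunt parent, since a pair growing from a bare ray is stable at $\eta=1$.

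Equation (20) also shifts the expansion of the dimension. Differentiating Eq. (18) gives $d\nu/d\eta\approx0.45$ at $\eta_c$. If we adopt the branched growth relation $D=1/\nu$ to first order, as in Ref. 5, then

$$
D\approx1+0.45\,(3.52-\eta). \tag{23}
$$

Unlike (i)–(iii), this step is an assumption. For $\eta=2$, $3$ and $3.5$, Eq. (23) gives $1.69$, $1.24$ and $1.01$. The expansion about 4 gives $2$, $1.5$ and $1.25$, and published simulations give $1.43$, $1.26$ and $1.16$.$^{10}$ The agreement improves at the first two points and worsens at the third. That point lies almost at $\eta_c$, where corrections to scaling should be largest. The same simulations give apparent dimensions between $1.07$ and $1.13$ even at $\eta=4$.

Finally, the thin-branch model omits shot noise. The identification of $\eta_c$ with a transition of the fully stochastic model rests on the reduction argued for in Ref. 4, which I have not proved, and some simulations find no sharp transition.$^{11}$ Within that reduction, the expansion must be made about $3.5209$, and its numerically determined coefficients should be recomputed there.

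**Notes**

1. T. A. Witten and L. M. Sander, Phys. Rev. Lett. **47**, 1400 (1981); L. Niemeyer, L. Pietronero, and H. J. Wiesmann, Phys. Rev. Lett. **52**, 1033 (1984).

2. T. C. Halsey and M. Leibig, Phys. Rev. A **46**, 7793 (1992).

3. T. C. Halsey, Phys. Rev. Lett. **72**, 1228 (1994).

4. M. B. Hastings, Phys. Rev. E **64**, 046104 (2001), cond-mat/0104344. Equations (1) and (2) above are his Eqs. (4) and (5), up to the choice of clock. The straight-branch linearization is in his Sec. IV, and the map (8) is his Eq. (27).

5. T. C. Halsey, Phys. Rev. E **65**, 021104 (2002), cond-mat/0105047.

6. H. Kesten, Stoch. Proc. Appl. **25**, 165 (1987). For bounds at other $\eta$, see I. Losev and S. Smirnov, arXiv:2307.14931.

7. G. Selander, thesis, KTH Stockholm (1999); L. Carleson and N. Makarov, J. Anal. Math. **87**, 103 (2002). See also T. Gubiec and P. Szymczak, Phys. Rev. E **77**, 041602 (2008), and O. Devauchelle *et al.*, Phys. Rev. E **95**, 033113 (2017).

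8. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Ch. XI. The limit of the renewal density is the reciprocal of the mean of $p$.

9. L. Turkevich and H. Scher, Phys. Rev. Lett. **55**, 1026 (1985); R. Ball, R. Brady, G. Rossi, and B. R. Thompson, Phys. Rev. Lett. **55**, 1406 (1985).

10. M. B. Hastings, Phys. Rev. Lett. **87**, 175502 (2001), cond-mat/0103312, Table II.

11. J. Mathiesen, M. H. Jensen, and J. Ø. H. Bakke, Phys. Rev. E **77**, 066203 (2008), arXiv:0712.1739.
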